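\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newcommand{\Case}[1]{\medskip\noindent\textsc{Case #1.}}

\newcommand{\om}{\omega}
\newcommand{\es}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ph}{\mathfrak{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Th}{\mathrm{Th}}
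\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\nins}{\ntrianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\univ}[1]{\lfloor #1\rfloor}
\newcommand{\Pbar}{{\bar P}}
\newcommand{\Qbar}{{\bar Q}}
\newcommand{\thetabar}{{\bar\theta}}

\title{The extender sequence of a mouse is definable\\
from $\es\rest\aleph_1$, but not always from a real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $M$ is any short extender mouse in which $\om_1$ exists, then its extender sequence $\es^M$ is $\Delta_2$-definable over its universe from $\es^M\rest\om_1^M$. This removes the Power Set and tractability hypotheses from theorems of Schlutzenberg.

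We then show that the parameter cannot be reduced to a real. From a mouse with a Woodin limit of Woodin cardinals and a measurable above it, we obtain a proper class mouse in which every game of length $\om_1$ that is ordinal definable from a real is determined. This mouse satisfies ``$V\neq\HOD_x$ for every real $x$''.
\end{abstract}

\section{Introduction}

For a premouse $M$, let $\univ{M}$ be its universe, let $\es^M$ be its internal extender sequence, and let $\mm^M=M|\om_1^M$. By a \emph{mouse} we mean a $(0,\om_1+1)$-iterable premouse with short extenders. Definability of $\es^M$ means definability of the class $\{\es^M\rest\alpha\mid\alpha<\OR^M\}$.

Schlutzenberg \cite[Theorem 1.1]{defE} proved that if a mouse $M$ satisfies the Power Set Axiom, then $\es^M$ is $\Delta_2$ over $\univ{M}$ in the parameter $\mm^M$. We settle two questions left open by that theorem:
\begin{enumerate}[label=--]
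\item Is any hypothesis needed, beyond the existence of $\om_1^M$?
\item Can the parameter always be taken to be a real?
\end{enumerate}

The best earlier answer to the first question is \cite[Theorem 3.11]{defE}. It gives a $\Sigma_4$ definition for those mice with a largest cardinal which are \emph{tractable}. The cases left over are ones in which the largest cardinal has cofinality $\om$ and is overlapped by extenders. We remove the restriction and lower the complexity.

\begin{tm}\label{tm:A}
Let $M$ be a mouse satisfying ``$\om_1$ exists''. Then $\es^M$ is $\Delta_2^{\univ{M}}(\{\mm^M\})$, uniformly in $M$.
\end{tm}

The second question is raised in the introductions of \cite{defE} and \cite{odle}. For tame mice the answer is positive \cite[Theorem 1.1 and Corollary 1.2]{odle}; this work of Schlutzenberg builds on, and answers a question of, Schindler and Steel \cite{sile}. In general the answer is negative.

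\begin{tm}\label{tm:B}
Suppose there is a mouse satisfying $\ZFC+{}$``there is a Woodin limit of Woodin cardinals with a measurable cardinal above it''. Then there is a proper class mouse $M$ such that $\univ{M}$ satisfies $\ZFC+{}$``every game of length $\om_1$ on $\{0,1\}$ whose payoff is ordinal definable from a real is determined''.
\end{tm}

From a wellorder of the reals one can define an undetermined game of length $\om$, and from $\mm^M$ one can define a wellorder of the reals of $M$. So the $\om_1$ in Theorem \ref{tm:A} is optimal:

\begin{cor}
Let $M$ be as in Theorem \ref{tm:B}. Then $\univ{M}$ satisfies ``for every real $x$, there is no $\OD_x$ wellorder of the reals, and so $V\neq\HOD_x$''. In particular, there is no $\alpha<\om_1^M$ such that $\es^M$ is definable over $\univ{M}$ from $\es^M\rest\alpha$ and ordinals.
\end{cor}

\begin{rem}
The mouse assumed in Theorem \ref{tm:B} lies in the region where Neeman \cite{wlim} constructed iterable models from large cardinals. By \cite{odle}, any counterexample must be non-tame. We do not locate the least one.
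\end{rem}

Theorem \ref{tm:A} is proved in \S\ref{sec:cert}. We recognize the segments of $M$ by asking that their countable substructures embed into segments of $\mm^M$. This test goes back to Woodin and is used in \cite[\S3]{defE} above cutpoints. The new point is that it works at every uncountable cardinal. To show this we use a lifting technique from the proof of \cite[Theorem 2.12]{defE}.

Theorem \ref{tm:B} is proved in \S\S\ref{sec:strat}--\ref{sec:mouse}, using a determinacy theorem of Neeman as a black box. Woodin showed that determinacy of this kind yields \emph{some} model $L[A]$ in which definable games of length $\om_1$ are determined \cite[Lemma 3.1]{beyond}. The argument in \S\ref{sec:mouse} follows his adaptation of the method of Kechris and Solovay \cite{ks}. Our task is to make the model a mouse. For this we show in \S\ref{sec:strat} that a suitable mouse $N$ has winning strategies which are definable over $\mm^N$.

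\subsection{Conventions and notation}

Premice, fine structure and notation are as in \cite{defE}. Thus we use the indexing of \cite{fsit}, with superstrong extenders allowed. We use the basic theory of copying and comparison \cite{outline} freely, together with the following three facts.

\begin{fact}[Condensation, {\cite[Theorem 5.2]{inherit}}]\label{f:cond}
Let $H,S$ be $(k+1)$-sound, with $S$ being $(k,\om_1+1)$-iterable. Let $\pi:H\to S$ be a near $k$-embedding which is the identity on $\rho=\rho_{k+1}^H$. If $\rho<\rho_{k+1}^S$ and $S|\rho$ is passive, then $H\pins S$.
\end{fact}

\begin{fact}[{\cite[Lemma 2.3]{defE}}]\label{f:hull}
Let $S$ be $(k+1)$-sound and $(k,\om_1+1)$-iterable, let $x\in\mathfrak{C}_0(S)$, and let $\chi\leq\rho_{k+1}^S$ be an infinite cardinal of $S$. Then there is a finite tuple $r$ such that $x\in\Hull_{k+1}^S(\chi\cup\{r\})$, and the transitive collapse $H$ of this hull satisfies $H\ins S$ and $\rho_{k+1}^H=\chi$. The uncollapse is a near $k$-embedding.
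\end{fact}

\begin{fact}[{\cite[Lemma 3.5]{defE}}]\label{f:embed}
Let $M$ be a mouse, $S\pins M$ and $H\in\HC^M$. If $M$ contains a near (respectively, weak) $k$-embedding of $H$ into $S$, then it contains one of $H$ into some $S'\pins\mm^M$.
\end{fact}

\section{Certified premice}\label{sec:cert}

In this section $M$ is a mouse satisfying ``$\om_1$ exists'', and $\mm=\mm^M$.

\begin{dfn}
A sound premouse $P\in M$ is \emph{certified} iff for all $k<\om$ and $H\in\mm$, if $M$ contains a near $k$-embedding of $H$ into $P$, then $\mm$ contains a near $k$-embedding of $H$ into some $S\pins\mm$.
\end{dfn}

\begin{tm}\label{tm:stack}
Let $\theta$ be an uncountable cardinal of $M$. Let $P\in M$ be a sound premouse with $M|\theta\ins P$ and $\rho_\om^P=\theta$. Then $P\pins M$ iff $P$ is certified.
\end{tm}

\begin{proof}
Proper segments of $M$ are certified by Fact \ref{f:embed}. Suppose that $P$ is certified but is not a segment of $M$; in particular $\theta<\OR^P$. Since $P$ has size $\theta$ in $M$, there is $Q\pins M$ with $\rho_\om^Q=\theta$ and $P\in\J(Q)$. Fix $n\geq2$ with $\rho_n^P=\rho_n^Q=\theta$.

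For an $(n+1)$-sound $S$, let $t^S\sub\rho_{n+1}^S$ be the usual code of the theory $\Th_{n+1}^S(\rho_{n+1}^S\cup\{\vec p^{\,S}_{n+1}\})$. Then $t^S\notin S$, and $S$ is recovered from $t^S$ as a term model. Since $t^P\in\J(Q)$, it is definable over $Q$ from some parameter $x$. So $P$ is interpretable in $Q$. Moreover, ``$P\nins Q$'' is a first-order property of $x$ in $Q$, as it says that $t^P$ is not $t^S$ for any $S\ins Q$ with $\rho^S_{n+1}=\theta$.

We can therefore fix $k>n$ so large that the following holds. Let $\pi:\Qbar\to Q$ be any near $k$-embedding with $x\in\rg(\pi)$. Let $\thetabar=\rho_n^\Qbar$, let $\Pbar$ be the premouse interpreted in $\Qbar$ from $\pi^{-1}(x)$, and let $\sigma:\Pbar\to P$ be the map induced by $\pi$ on the term models. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Pbar$ is $(n+1)$-sound, $\rho_n^\Pbar=\rho_{n+1}^\Pbar=\rho_k^\Qbar=\thetabar$, and $\Pbar|\thetabar=\Qbar|\thetabar$;
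\item $\sigma$ is a near $n$-embedding which agrees with $\pi$ on $\Qbar|\thetabar$, and whose natural extension to the unsquashed structure sends $\thetabar$ to $\theta$;
\item\label{it:incomp} neither of $\Pbar,\Qbar$ is an initial segment of the other.
\end{enumerate}
In \ref{it:incomp}, $\Pbar\nins\Qbar$ holds by elementarity, while $\Qbar\pins\Pbar$ would give $t^\Pbar\in\Pbar$.

We first arrange that $P$ is iterable. Apply Fact \ref{f:hull} to $Q$ and $x$, with $\chi=\om$, at a degree much larger than $k$. This gives $\Qbar\pins\mm$ and an uncollapse $\pi\in M$. Hence $\Pbar\in\mm$ and $\sigma\in M$. As $P$ is certified, $\Pbar$ has a near $n$-embedding into a proper segment of $\mm$, and so is $(n,\om_1+1)$-iterable. Since the degree was large, $\rho_{k+1}^\Qbar=\thetabar$, and the previous paragraph remains true with $(\Qbar,\Pbar)$ in place of $(Q,P)$. We make this replacement. From now on $Q$ is a countable sound iterable premouse with $\rho_{k+1}^Q=\theta$, and $P$ is $(n+1)$-sound and $(n,\om_1+1)$-iterable.

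\Case{1} $\theta=\lambda^{+Q}$ for some $Q$-cardinal $\lambda$.

This is Jensen's condensation argument. Apply Fact \ref{f:hull} at degree $k$ with $\chi=\lambda$, getting $\pi:\Qbar\to Q$ with $x,\lambda\in\rg(\pi)$. Then $\Qbar\pins Q|\theta=P|\theta$. The set $\rg(\pi)\cap\theta$ is transitive, so $\pi$ and $\sigma$ are the identity on $\thetabar<\theta$. Also $P|\thetabar=\Qbar|\thetabar$ is passive. By Fact \ref{f:cond}, $\Pbar\pins P$. So $\Pbar$ and $\Qbar$ are both segments of $P$, contradicting \ref{it:incomp}.

\Case{2} $\theta$ is a limit cardinal of $Q$.

Apply Fact \ref{f:hull} at degree $k$ with $\chi=\om$. We get a sound $\Qbar$ with $\rho_{k+1}^\Qbar=\om$, and $\pi:\Qbar\to Q$ with $x\in\rg(\pi)=\Hull^Q_{k+1}(\{r\})$. Consider the phalanx
\[ \ph=((\Qbar,k,\thetabar),(\Pbar,n),\thetabar). \]
A tree on $\ph$ is formed like an $n$-maximal tree on $\Pbar$ using extenders indexed above $\thetabar$, except that extenders with critical point below $\thetabar$ are applied to $\Qbar$, at degree $k$.

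\begin{clm}
$\ph$ is $(\om_1+1)$-iterable.
\end{clm}
\begin{proof}
For each infinite $\Qbar$-cardinal $\mu<\thetabar$, apply Fact \ref{f:hull} to $Q$ and $r$ at degree $k$, with $\chi=\pi(\mu)^{++Q}<\theta$. The hull includes $\rg(\pi)$, and its collapse $Q_\mu$ is a proper segment of $Q|\theta=P|\theta$. So we get a near $k$-embedding
\[ \pi_\mu:\Qbar\to Q_\mu\pins P \]
which agrees with $\pi$, hence with $\sigma$, on $\Qbar|\mu^{++\Qbar}$.

We lift a tree $\Uu$ on $\ph$ to an $n$-maximal tree $\Vv$ on $P$, with copy maps $\sigma_\alpha:M_\alpha^\Uu\to S_\alpha\ins M_\alpha^\Vv$. Start with $\sigma_0=\sigma$ and $S_0=P$, and let $E_\alpha^\Vv$ be the copy of $E_\alpha^\Uu$ under $\sigma_\alpha$. Since $\nu(E^\Uu_\alpha)\geq\thetabar$ for all $\alpha$, every $\sigma_\alpha$ agrees with $\sigma$ on $\Pbar|\thetabar$.

Only one kind of step differs from the usual copying into initial segments, namely that in which $\mu=\crit(E_\alpha^\Uu)<\thetabar$. Then $E_\alpha^\Vv$ has critical point $\pi(\mu)<\theta$ and is total over $P$. So $\Vv$ applies it to $P$, with ultrapower map $i$, say. Put
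\[ S_{\alpha+1}=i(Q_\mu),\qquad \sigma_{\alpha+1}([a,f])=i(\pi_\mu(f))(\sigma_\alpha(a)), \]
where a definable $f$ is moved by moving its parameters. The Shift Lemma applies, because $\pi_\mu$ and $\sigma_\alpha$ agree on the subsets of $\mu$. Since $\pi(\mu)^{+P}<\OR^{Q_\mu}$, we have
\[ \sigma_{\alpha+1}(\lh(E_\alpha^\Uu))=\lh(E_\alpha^\Vv)<\OR^{S_{\alpha+1}}. \]
So the agreement of the copy maps and the monotonicity of lengths in $\Vv$ are maintained. At limit stages we follow a strategy for $P$. (This is the lifting used in Case 2 of the proof of \cite[Theorem 2.12]{defE}, with $P$ as the target.)
\end{proof}

Compare $\ph$ with $\Qbar$, producing $\Uu$ on $\ph$ and a $k$-maximal $\Tt$ on $\Qbar$. Recall that $\rho_{k+1}^\Qbar=\om$. Also, since $\rho_n^\Pbar=\thetabar$, any extender applied to $\Pbar$ causes a drop in model or degree. So if either tree is non-trivial, then its last model is unsound, and the core map of that model is the iteration map along a tail of the main branch.

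Suppose both trees are non-trivial. Then the last models are equal, and so are their core maps. The first extenders on the two tails are then compatible, which is impossible in a comparison.

Suppose only $\Uu$ is non-trivial. Then $\Qbar\pins M_\infty^\Uu$. But $\Qbar$ projects to $\om$, whereas $\thetabar$ is a cardinal of $M_\infty^\Uu$.

Suppose only $\Tt$ is non-trivial. Then $\Pbar\ins M_\infty^\Tt$ and $\thetabar<\lh(E_0^\Tt)\leq\OR^\Pbar$. As $\lh(E_0^\Tt)$ is a cardinal of $M^\Tt_\infty$ and $\Pbar$ projects to $\thetabar$, we get $\Pbar=M_\infty^\Tt$. Let $d$ be the final degree of $\Tt$. Then $\rho_d^\Pbar>\thetabar$, so $d<n$. But $M^\Tt_\infty$ is not $(d+1)$-sound, and $\Pbar$ is.

So both trees are trivial, which contradicts \ref{it:incomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:A}]
Let $\Cc$ be the class of all $P\in M$ such that for some $\theta\geq\om_1^M$:
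\begin{enumerate}[label=(\roman*)]
\item $P$ is a sound premouse, $\mm\ins P$ and $\rho_\om^P=\theta$;
\item $\theta$ and all $P$-cardinals below $\theta$ are cardinals of $M$;
\item every $P'\ins P$ is certified.
\end{enumerate}
Satisfaction for structures in $M$ is $\Delta_1$ over $\univ{M}$, because $M$ is rudimentarily closed. So (i) is a conjunction of a $\Sigma_1$ and a $\Pi_1$ statement, and (ii) and (iii) are $\Pi_1$, all in the parameter $\mm$. Hence $\Cc$ is $\Sigma_2^{\univ{M}}(\{\mm\})$.

Let $P\in\Cc$, as witnessed by $\theta$. We show by induction that $P|\mu=M|\mu$ for all uncountable $M$-cardinals $\mu\leq\theta$. Both structures are passive, so the base and limit cases are clear. Suppose $\mu<\theta$ and $P|\mu=M|\mu$. By (ii), the segments of $P$ with projectum $\mu$ have heights cofinal in $\mu^{+M}$. By Theorem \ref{tm:stack} they are segments of $M$, which completes the induction. One more application of Theorem \ref{tm:stack} gives $P\pins M$.

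Now let $\alpha<\OR^M$. Among the $P$ with $\mm\ins P\pins M$ and $\alpha<\OR^P+\om$, take one for which $\rho_\om^P$ is least. Then $\rho_\om^P$ is an uncountable $M$-cardinal, and so $P\in\Cc$ by acceptability and Fact \ref{f:embed}.

For $P\in\Cc$, let $e(P)$ be the extender sequence of $P$, including its active extender, extended by empty entries to length $\OR^P+\om$. We have shown that for a function $X\in M$ whose domain is an ordinal, the following are equivalent:
\begin{enumerate}[label=--]
\item $X$ is an initial segment of $\es^M$;
\item $X$ is an initial segment of $e(P)$ for some $P\in\Cc$;
\item for all $P\in\Cc$, $X$ and $e(P)$ agree on their common domain.
\end{enumerate}
The second condition is $\Sigma_2$ and the third is $\Pi_2$.
\end{proof}

\section{Definable winning strategies}\label{sec:strat}

In a game of length $\om_1$, players I and II alternate to produce a \emph{run} $a\in2^{\om_1}$, with I moving at limit stages. A \emph{strategy} is a function $2^{<\om_1}\to2$.

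A \emph{$\Pi^1_1$-clopen game} is given by disjoint sets $Y,Z\sub2^{<\om_1}$, both $\Pi^1_1$ in the codes, such that every run has an initial segment in $Y\cup Z$. Player I wins iff the first such segment is in $Y$. A position is \emph{lost} for a player if it has an initial segment in $Y\cup Z$ and the first such segment decides the game against that player. So a strategy is winning iff no position that follows it is lost for its owner. Being lost is absolute to transitive models of enough set theory in which the position is countable.

\begin{fact}[Neeman]\label{f:neeman}
Assume $\ZFC$ and that there is a Woodin limit of Woodin cardinals with a measurable above it. Then every $\Pi^1_1$-clopen game is determined.\footnote{See \cite[Chapter 7]{long} and \cite{wlim}. We use the formulation in \cite[Theorem 2.1]{beyond}, where the measurable is not even assumed.}
\end{fact}

For the rest of the paper, fix a mouse $N$ as in the hypothesis of Theorem \ref{tm:B}, and let $\mm=\mm^N$. By passing to an elementary hull, we may assume that $N$ is countable. In premice, ``Woodin'' and ``measurable'' will mean as witnessed by the extender sequence. In $N$ these agree with the usual notions \cite[Corollary 2.13]{defE}. Let $\kappa$ be the least measurable limit of Woodin cardinals of $N$. It lies below every Woodin limit of Woodins, so Fact \ref{f:neeman} applies in $N^{\Col(\om,{<}\kappa)}$.

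\begin{tm}\label{tm:strat}
Suppose that a pair of lightface $\Pi^1_1$ formulas defines a clopen game both in $N$ and in $N^{\Col(\om,{<}\kappa)}$. Then in $N$, one of the players has a winning strategy which is definable over the premouse $\mm$ without parameters.
\end{tm}

The strategy will make each position generic over an iterate of a fixed countable mouse, and then consult a winning strategy of the generic extension. This use of genericity iterations comes from the proofs of $\Sigma^2_1$-absoluteness of Woodin and Steel; see \cite{farah}. We have to show that $\mm$ can identify the branches of these iterations.

By Fact \ref{f:neeman} and homogeneity, one player, whom we call $J$, is forced to have a winning strategy in $N^{\Col(\om,{<}\kappa)}$. By the chain condition there is a name $\dot\tau\sub N|\kappa$ for such a strategy. Being such a name is a first-order property of $(N|\kappa,\dot\tau)$. Take $\dot\tau$ least in the order of $N$.

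Let $K\pins N$ be the shortest active segment whose active extender is total over $N$ and has critical point $\kappa$. By the initial segment condition, this extender is a normal measure. We have $\dot\tau\in\Hull_1^K(\emptyset)$. Let $R=\cHull_1^K(\emptyset)$, let $\pi_R:R\to K$ be the uncollapse, and let $\pi_R(\dot\tau^R)=\dot\tau$. Then $R\in\mm$, $\rho_1^R=\om$ and $p_1^R=\emptyset$. For an active premouse $P$, write $\kappa^P=\crit(F^P)$.

\begin{dfn}
A \emph{stage} is a pair $(P,G)\in\mm$ such that:
\begin{enumerate}[label=--]
\item $P$ is a type 1 premouse and $P=\Hull_1^P(\kappa^P)$;
\item there is a (necessarily unique) cofinal $\Sigma_1$-elementary map $i^P:R\to P$, and it is the identity on $\kappa^R$;
\item $N$ contains a \emph{realization} of $P$, that is, a $\Sigma_0$-elementary $\pi:P\to K$ with $\pi\circ i^P=\pi_R$;
\item $G$ is $P$-generic for $\Col(\om,{<}\kappa^P)$.
\end{enumerate}
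Let $\HC(P,G)=\bigcup_{\alpha<\kappa^P}(P|\kappa^P)[G\rest\alpha]$, and let $\tau(P,G)$ be the interpretation of $i^P(\dot\tau^R)$ by $G$.
\end{dfn}

By elementarity and absoluteness, $\tau(P,G)$ is defined on all positions in $\HC(P,G)$, and
\begin{equation}\label{eq:safe}
\text{no position in $\HC(P,G)$ which follows $\tau(P,G)$ is lost for $J$.}
\end{equation}
A realization preserves cardinals and is $\Sigma_1$-elementary on the cofinal set $\rg(i^P)$. So it is a weak $0$-embedding, and iteration strategies pull back along it.

\begin{dfn}
Let $(P,G)$ be a stage, and let $\eta$ be the least Woodin cardinal of $\Ult_0(P,F^P)$ above $\OR^P$. A \emph{window tree} on $P$ is a $0$-maximal tree $\Tt$ such that $E_0^\Tt=F^P$ and, for $\alpha\geq1$, $\nu(E_\alpha^\Tt)$ is inaccessible in $M_\alpha^\Tt$ and
\[ \OR^P<\crit(E_\alpha^\Tt)<\lh(E_\alpha^\Tt)<i_{1\alpha}^\Tt(\eta). \]
Such a tree never drops.

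Suppose $\Tt$ has limit length, $\delta=\delta(\Tt)$, and $b$ is a cofinal wellfounded branch. Let $Q_b$ be the longest segment of $M_b^\Tt$ extending $M(\Tt)$ which contains no counterexample to the Woodinness of $\delta$. Call $b$ \emph{good} iff, in $V$, $Q_b$ is $(\om_1+1)$-iterable above $\delta$ (at degree $0$ if $Q_b=M^\Tt_b$, and at degree $\om$ otherwise).
\end{dfn}

Note that $b$ is good if $M_b^\Tt$ is a mouse. It is also good if $\Tt^\frown b$ follows a $(0,\om_1+1)$-strategy for $P$, since trees on $Q_b$ above $\delta$ are normal continuations of $\Tt^\frown b$.

\begin{lem}\label{lem:unique}
A window tree $\Tt$ of countable limit length has at most one good branch.
\end{lem}

\begin{proof}
Let $b$ be good and write $M_b=M_b^\Tt$. Then $\delta\leq i_{1b}(\eta)$, $\delta$ is a limit cardinal of $M_b$, and $M_b=\Hull_1^{M_b}(\delta)$. Also, $M_b$ is not $1$-sound, since its first core is $R$. If $\delta<i_{1b}(\eta)$ then $Q_b\pins M_b$ and $\rho_\om^{Q_b}=\delta$. Otherwise $Q_b=M_b$. In both cases $Q_b$ is $\delta$-sound and projects to or below $\delta$.

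We claim that no extender $E$ of $Q_b$ has $\mu=\crit(E)\leq\delta<\lh(E)$. Otherwise $\delta$ is Woodin in $\Ult(Q_b|\lh(E),E)$ and $\mu\leq\delta\leq i_E(\mu)$. This ultrapower then has a Woodin cardinal in $[\mu,i_E(\mu))$, namely $\delta$ if $\delta<i_E(\mu)$, and $\mu$ if not. By reflection, $\mu$ is a limit of Woodins of $M_b$. There are no Woodins of $M_b$ in $(\OR^P,\delta)$, so $\mu<\delta$, and hence $E$ is total over $M_b$. By the initial segment condition, $\mu$ is a measurable limit of Woodins in $M_b|\kappa^{M_b}$. This contradicts the minimality of $\kappa$.

Now let $c\neq b$ also be good. By the claim, the comparison of $Q_b$ with $Q_c$ takes place above $\delta$. By $\delta$-soundness, one is an initial segment of the other, say $Q_b\ins Q_c$.

If $Q_b\pins M_b$, then $Q_b$ is sound, so $Q_b\pins M_c$ as well. Then $M_b\cap M_c$ contains a counterexample to the Woodinness of $\delta$. This contradicts the Martin--Steel uniqueness theorem \cite[Theorem 6.10]{outline}.

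So $Q_b=M_b$. As this model is unsound, $M_b=M_c$. Since $M_1^\Tt=\Hull_1^{M_1^\Tt}(\kappa^P+1)$, we get
\[ \rg(i_{1b})=\Hull_1^{M_b}(\kappa^P+1)=\rg(i_{1c}). \]
This set is cofinal in $\delta=i_{1b}(\eta)$, because $i_{1b}$ is continuous at $\eta$. But by the zipper argument in the proof of the same theorem, the intervals $[\crit(E),\nu(E))$, for $E$ used along $b$ or $c$ after the first step, cover a tail of $\delta$. Each such interval is disjoint from $\rg(i_{1b})$ or from $\rg(i_{1c})$, a contradiction.
\end{proof}

\begin{lem}\label{lem:exist}
Let $(P,G)$ be a stage and $\pi\in N$ a realization of $P$. Let $\Tt\in N$ be a putative window tree on $P$, of length at most $\om_1^N$, which chooses good branches at all its limit stages.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Tt$ has a last model $P'$, then $P'$ is wellfounded, and $N$ contains a $\Sigma_0$-elementary $\pi':P'\to K$ with $\pi'\circ i^\Tt=\pi$.
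\item If $\Tt$ has limit length, then it has a good branch, and this branch is in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be a $(0,\om_1+1)$-strategy for $N$. Copying along $\pi:P\to K\pins N$ gives a pullback strategy $\Sigma^\pi$ for $P$. It chooses good branches, so $\Tt$ follows it by Lemma \ref{lem:unique}. The copy of $\Tt$ on $N$ does not drop, and its critical points are at least $\kappa$.

(i) Let $j:N\to N'$ be the iteration map of the copied tree. It fixes $P$, $P'$ and $i^\Tt$. The final copy map $\psi:P'\to j(K)$ is $\Sigma_0$-elementary, and $\psi\circ i^\Tt=j\circ\pi=j(\pi)$. As $P'$ is countable in $N'$, the tree of finite attempts to build such a map is in $N'$. It is illfounded, so $N'$ contains such a map. Now apply the elementarity of $j$.

(ii) The branch $b=\Sigma^\pi(\Tt)$ is good. Let $j:N\to N'$ be the iteration map along $b$ in the copied tree; note that $j(\Tt)=\Tt$. Let $g$ be $N$-generic for $\Col(\om,\om_1^N)$, so that $j$ extends to a map $N[g]\to N'[g]$. The tree $\Tt$ is countable in $N'[g]$. So, by absoluteness as in (i), $N'[g]$ contains a cofinal branch $c$ and a $\Sigma_0$-elementary $\psi:M_c^\Tt\to j(K)$ with $\psi\circ i_c^\Tt=j(\pi)$. By elementarity, $N[g]$ contains such a pair $(c,\psi)$ for $K$ and $\pi$. For this $c$, the model $M_c^\Tt$ is a mouse, so $c=b$ by Lemma \ref{lem:unique}. Thus $b\in N[g]$ for every $g$. Taking two mutually generic filters, we get $b\in N$.
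\end{proof}

\begin{lem}\label{lem:step}
There is a function $(P,G,x)\mapsto(P',G',j)$, definable over $\mm$, such that whenever $(P,G)$ is a stage and $x\in\mm$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(P',G')$ is a stage and $x\in\HC(P',G')$;
\item $j:P\to P'$ is cofinal and $\Sigma_1$-elementary, $\crit(j)=\kappa^P$ and $G'\rest\kappa^P=G$;
\item every realization $\pi\in N$ of $P$ equals $\pi'\circ j$ for some realization $\pi'\in N$ of $P'$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in $N$. Let $y$ be the least real coding $(x,G)$. Form a window tree $\Tt$ by first using $F^P$, and then running Woodin's genericity iteration for $y$ at $\eta$ \cite[Theorem 7.14]{outline}. Here the axioms of the extender algebra are induced by the extenders $E$ with $\crit(E)>\OR^P$ and $\nu(E)$ inaccessible. At a countable limit stage, choose the cofinal branch $b$ such that
\[ \mm\text{ contains a weak $0$-embedding of }M_b^\Tt\text{ into some }S\pins\mm. \]
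Any such branch is good, so there is at most one, by Lemma \ref{lem:unique}. The good branch has this property, by both parts of Lemma \ref{lem:exist} and Fact \ref{f:embed}. So the construction does not break down, and it is definable over $\mm$.

If $\Tt$ reached length $\om_1^N$, it would have a cofinal branch in $N$, by Lemma \ref{lem:exist}(ii). The usual proof that genericity iterations terminate, run in $N$, rules this out. So $\Tt$ is countable in $N$, and $y$ is generic over its last model $P'$ for a poset of size less than $\kappa^{P'}$. Let $j=i^\Tt$. The generators of $\Tt$ lie below $\kappa^{P'}$, so $P'=\Hull_1^{P'}(\kappa^{P'})$. Lemma \ref{lem:exist}(i) gives (iii).

Since $P$ and $P'$ have the same subsets of $\kappa^P$, the filter $G$ is $P'$-generic. As $G\in P'[y]$, the real $y$ is generic over $P'[G]$ for a poset of size less than $\kappa^{P'}$. By the universality of the collapse, $G$ extends to a $P'$-generic $G'\sub\Col(\om,{<}\kappa^{P'})$ with $y\in\HC(P',G')$. There is such a $G'$ in $\mm$, because $P'$ is countable in $N$. Take the least one.
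\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:strat}]
Work in $N$, and let $s$ be a position of length $\alpha<\om_1$. We define stages $(P_\xi,G_\xi)$ for $\xi\leq\alpha+1$, with commuting maps $j_{\xi\zeta}:P_\xi\to P_\zeta$. Let $P_0=R$, and let $G_0$ be the least generic. Obtain stage $\xi+1$ by applying Lemma \ref{lem:step} to $(P_\xi,G_\xi,s\rest\xi)$. At a limit $\lambda$, let $P_\lambda$ be the direct limit and let $G_\lambda=\bigcup_{\xi<\lambda}G_\xi$.

We check that $(P_\lambda,G_\lambda)$ is a stage. Using Lemma \ref{lem:step}(iii) at successors and direct limits at limits, we can recursively choose realizations of the $P_\xi$ which commute with the maps $j_{\xi\zeta}$. So $P_\lambda$ is wellfounded and has a realization. Since $\crit(j_{\xi\lambda})=\kappa^{P_\xi}$, we have $\kappa^{P_\lambda}=\sup_{\xi<\lambda}\kappa^{P_\xi}$ and $P_\lambda=\Hull_1^{P_\lambda}(\kappa^{P_\lambda})$. Every maximal antichain of $\Col(\om,{<}\kappa^{P_\lambda})$ in $P_\lambda$ has the form $j_{\xi\lambda}(A)$. By the chain condition $j_{\xi\lambda}(A)=A$, and $G_\xi$ meets $A$. So $G_\lambda$ is generic.

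Let $\tau_\xi=\tau(P_\xi,G_\xi)$. The names increase with $\xi$, and the generics extend one another, so $\tau_\xi\sub\tau_\zeta$ for $\xi<\zeta$. Since $s\in\HC(P_{\alpha+1},G_{\alpha+1})$, we may define
\[ \sigma(s)=\tau_{\alpha+1}(s). \]
Stage $\xi+1$ depends only on $s\rest\xi$. Hence $\sigma(s\rest\xi)=\tau_{\xi+1}(s\rest\xi)=\tau_{\alpha+1}(s\rest\xi)$ for all $\xi\leq\alpha$. So if $s$ follows $\sigma$ then it follows $\tau_{\alpha+1}$, and by (\ref{eq:safe}) it is not lost for $J$. Thus $\sigma$ is a winning strategy for $J$.

The realizations were used only in the verification, so $\sigma$ is definable over $\mm$ from $(R,\dot\tau^R)$. It is a first-order property in $\mm$ of a parameter that this definition yields from it a winning strategy for $J$. Using the least such parameter gives the theorem.
\end{proof}

\section{A mouse satisfying long determinacy}\label{sec:mouse}

We keep $N$ and $\mm$ as in \S\ref{sec:strat}. Recall that if there is a measurable cardinal, then every $A\sub\om_1$ has a sharp, and so club many $\gamma<\om_1$ are uncountable in $L[A\cap\gamma]$.

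We first define a clopen game $\Gg$, working in any model of $\ZFC$ with a measurable. \emph{Block} $\xi$ of a run consists of the moves at the ordinals $\om\xi+n$, for $n<\om$. Those with $n\equiv0,1\pmod4$ are \emph{main moves}, and the others are \emph{spare moves}. So in each block, each player produces a real by spare moves. For $s$ of limit length, let $s^-$ be the sequence of main moves of $s$. It has the same length as $s$.

For a position $s$, let $h(s)$ be the least $\zeta>\lh(s)$ such that $L_\zeta[s]\models\ZFC$; this is a countable ordinal. For a run $a$ and $\gamma<\om_1$, let
\[ W(a,\gamma)=L_\zeta[a\rest\gamma],\quad\text{where }\zeta=h(a\rest(\gamma+\om)). \]
These are models of $\ZFC$, and they increase with $\gamma$. Call $\gamma$ a \emph{stop} of $a$ iff $\gamma$ is uncountable in $W(a,\gamma)$. Every run has a stop. Because the models increase, the first stop $\gamma$ is the $\om_1$ of $W(a,\gamma)$.

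Order the $\OD$ sets by the least $\alpha$ such that they are definable from ordinals over $V_\alpha$, and then by their least such definition.

\begin{dfn}
Player I wins the run $a$ of $\Gg$ iff, for the first stop $\gamma$ of $a$, the model $W(a,\gamma)$ satisfies ``there is an undetermined $\OD$ subset of $2^{\om_1}$, and $(a\rest\gamma)^-$ belongs to the least one''.
\end{dfn}

We regard the outcome as decided at the position $a\rest h(a\rest(\gamma+\om))$. All the models needed to recognize this position and its winner are, together with their theories, uniformly hyperarithmetic in any real coding the position. So $\Gg$ is a $\Pi^1_1$-clopen game.

\begin{proof}[Proof of Theorem \ref{tm:B}]
Let $\gamma<\om_1^N$ be least such that
\[ N||\gamma\elem\mm\quad\text{and}\quad\mm\models\text{``$\gamma$ is uncountable in $L[N||\gamma]$''}. \]
It exists because $N$ has a measurable. Since $N||\gamma$ has no uncountable cardinal, $N|\gamma$ is passive. Put $\nn=N|\gamma$ and $M=L[\nn]$, with no extenders above $\gamma$.

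We check that $M$ is a mouse. Let $N|\lambda$ be the first active segment of $N$ above $\gamma$, and let $\mu$ be the critical point of its active extender. Applying Fact \ref{f:hull} to $K$, with $\chi=\om$ and $x=\gamma$, shows that $\lambda<\om_1^N$. By the choice of $\gamma$, we have $\gamma=\om_1^{N|\lambda}<\mu$. Iterating the active extender through the ordinals shows that
\[ N|\mu\elem M\quad\text{and}\quad\univ{N|\mu}=V_\mu^M. \]
So $M$ is a premouse satisfying $\ZFC$, with $\om_1^M=\gamma$ and $\HC^M=\univ{\nn}$. In a normal tree on $M$, any extender applied to $M$ causes a drop to a proper segment of $\nn$. So $M$ inherits iterability from $N|\mu$.

Let $\langle c_\xi\rangle_{\xi<\gamma}$ enumerate the club $\{c<\gamma\mid N||c\elem\nn\}$ of $M$. Let $r_\xi\in2^\om$ be the least real of $\nn$ coding $N|c_{\xi+1}$. The sequence $\langle r_\xi\rangle_{\xi<\gamma}$ is in $M$.

\begin{clm}
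Let $a\in N$ be a run of $\Gg$ with $a\rest\gamma\in M$. Suppose that the spare moves of one of the players give $r_\xi$ in block $\xi$ for each $\xi<\gamma$, and a code for $\mu$ in block $\gamma$. Then $\gamma$ is the first stop of $a$, and $V_\mu^{W(a,\gamma)}=V_\mu^M$.
\end{clm}
\begin{proof}
The model $W(a,\gamma)$ is included in $M$, contains $\nn$, and has height greater than $\mu$. So $\gamma$ is a stop and $V_\mu^{W(a,\gamma)}=V_\mu^M$.

Suppose the first stop is $\beta<\gamma$, and let $W=W(a,\beta)$. Then $\beta=\om_1^W$, so $\om\beta=\beta$ and $\langle r_\xi\rangle_{\xi<\beta}\in W$. It follows that $c_\beta=\beta$ and $N|\beta\in W$. Because $r_\beta$ is played in block $\beta$, the height of $W$ exceeds $c_{\beta+1}$. By the minimality of $\gamma$, $\mm$ satisfies ``$\beta$ is countable in $L[N|\beta]$''. So does $N|c_{\beta+1}\elem\mm$. Hence $\beta$ is countable in $W$, a contradiction.
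\end{proof}

Suppose that in $\univ{M}$ some $\OD$ subset of $2^\gamma$ is undetermined, and let $A$ be the least one. Since $V_\mu^M\elem\univ{M}$, the set $A$ is definable from ordinals over some $V_\alpha^M$ with $\alpha<\mu$. So $A$ is also the least undetermined $\OD$ subset of $2^\gamma$ in every transitive model of $\ZFC$ with the same $V_\mu$ as $M$.

By Theorem \ref{tm:strat}, some player $J$ has a winning strategy $\sigma$ for $\Gg$ in $N$ which is definable over $\mm$ without parameters. Since $\nn\elem\mm$, the restriction $\sigma\rest\nn$ is definable over $\nn$, so it is in $M$. It acts on all positions in $M$ of length less than $\gamma$.

Working in $M$, define a strategy $\sigma'$ for $J$ in the game with payoff $A$ by simulating $\Gg$. The opponent's actual moves serve as his main moves, and his spare moves in block $\xi$ are given by $r_\xi$. All of $J$'s moves in the simulation are given by $\sigma$, and $\sigma'$ plays the main ones.

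Let $x\in2^\gamma\cap M$ follow $\sigma'$, and let $s\in2^\gamma\cap M$ be the simulated play. Then $s^-=x$, $s$ follows $\sigma$, and $s\in N|\mu\sub\mm$. In $N$, extend $s$ to a run $a$ which follows $\sigma$, letting the opponent's spare moves in block $\gamma$ code $\mu$. By the Claim and the choice of $A$, player I wins $a$ iff $x\in A$. Since $J$ wins $a$, it follows that $J$ wins $x$. So $\sigma'$ is a winning strategy in $M$, a contradiction.

Thus in $\univ{M}$, every $\OD$ game of length $\om_1$ is determined. It remains to allow real parameters. Work in $\univ{M}$. For $z\in2^\om$, let $A_z$ be the least undetermined $\OD_z$ subset of $2^{\om_1}$ if there is one, and let $A_z=\emptyset$ otherwise. Consider the following $\OD$ game. In block $0$, player I plays a real $z$. In block $1$, player II chooses one of the two roles in the game with payoff $A_z$. In the remaining blocks they play that game in the chosen roles. (If II has the role of first player, then I's first move in each block is ignored.)

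A winning strategy for I would give a real $z$ together with winning strategies for both roles, which is impossible. So II has a winning strategy, and hence every $A_z$ is determined. By the definition of $A_z$, every $\OD_z$ game of length $\om_1$ is determined, for every real $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{farah} I.~Farah. The extender algebra and $\Sigma^2_1$-absoluteness. arXiv:1005.4193.

\bibitem{ks} A.~S.~Kechris and R.~M.~Solovay. On the relative consistency strength of determinacy hypotheses. \emph{Transactions of the American Mathematical Society}, 290:179--211, 1985.

\bibitem{fsit} W.~J.~Mitchell and J.~R.~Steel. \emph{Fine Structure and Iteration Trees}. Lecture Notes in Logic 3. Springer, 1994.

\bibitem{wlim} I.~Neeman. Inner models in the region of a Woodin limit of Woodin cardinals. \emph{Annals of Pure and Applied Logic}, 116:67--155, 2002.

\bibitem{long} I.~Neeman. \emph{The Determinacy of Long Games}. De Gruyter Series in Logic and its Applications 7. De Gruyter, 2004.

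\bibitem{sile} R.~Schindler and J.~R.~Steel. The self-iterability of $L[E]$. \emph{The Journal of Symbolic Logic}, 74(3):751--779, 2009.

\bibitem{inherit} F.~Schlutzenberg. A premouse inheriting iterability from $V$. \emph{Annals of Pure and Applied Logic}, 171, 2020.

\bibitem{odle} F.~Schlutzenberg. Ordinal definability in $L[\es]$. arXiv:2012.07185.

\bibitem{defE} F.~Schlutzenberg. The definability of the extender sequence $\es$ from $\es\rest\aleph_1$ in $L[\es]$. \emph{The Journal of Symbolic Logic}, 89(2):427--459, 2024. arXiv:1906.00276.

\bibitem{outline} J.~R.~Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}, pages 1595--1684. Springer, 2010.

\bibitem{beyond} W.~H.~Woodin. Beyond $\boldsymbol{\Sigma}^2_1$ absoluteness. In \emph{Proceedings of the International Congress of Mathematicians (Beijing, 2002)}, volume I, pages 515--524. arXiv:math/0212406.

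\end{thebibliography}
\end{document}
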